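# Higher moments of the number of crossings of a stationary Gaussian process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an explicit integral condition on the spectral measure of a stationary Gaussian process that is necessary for the number of crossings of any level to have a finite $k$-th moment. For $k=3$ it is necessary and sufficient for every process. For every $k$ it is necessary and sufficient in a class containing all eventually monotone spectral densities, and for large $k$ some such restriction is unavoidable. We also find the optimal spectral moment condition for each $k$. For instance, a finite fourth spectral moment gives nine finite moments of the number of crossings, and in general not ten.

## 1. Introduction

Let $X$ be a centred stationary Gaussian process with continuous paths and covariance $r(t)=\int e^{i\lambda t}\,d\mu(\lambda)$, with $\mu$ symmetric. Put
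$$N_\psi(I)=\#\{t\in I: X(t)=\psi(t)\}.$$
Throughout, $\int\lambda^2d\mu<\infty$ and $\mu$ has unbounded support. For constant levels nothing is lost: the first condition is equivalent to a finite mean [11, 19], and bounded support gives all moments [17].

### Previous results

The second moment is finite exactly when $(r''(t)-r''(0))/t$ is integrable at $0$. This is due to Cramér and Leadbetter [6] and Geman [10] at level $0$, and to Kratz and León [13] at other levels. Kratz and León state as open the problem of finding necessary conditions for $k\ge3$ at levels other than the mean. The following is known for $k\ge 3$.

* Belyaev [3] and Cuzick [7] showed that at level $0$ the $k$-th moment is finite if and only if the function $\rho$ in (2) below is locally integrable. This function is built from conditional variances and a $k\times k$ determinant. The survey [12, §2.1.3] names sharp lower bounds for those variances as the main obstacle to necessary conditions.
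* Cuzick [8] gave sufficient conditions using local nondeterminism, and examples with finite variance and infinite third moment. For the density $(1+|\lambda|^3|\log|\lambda||^\beta)^{-1}$ his sufficient condition is $\beta>3k/2-1$ (see [12, Theorem 2.10]).
* Miroshin [15] and Malevich [14] gave further necessary and sufficient conditions for zeros, in Miroshin's 1977 paper under a local nondeterminism hypothesis. I could not consult the full texts of these papers, and I claim no priority for regular special cases of Theorem 2(b) at level $0$.
* From smoothness alone, Armentano, Azaïs, Dalmao, León and Mordecki [2], improving [17], showed that $C^m$ paths give $m(m+1)/2-2$ finite moments. For nondegenerate fields, $C^k$ paths give $k$ moments [1, 9].

### New results

Define
$$\sigma(h)^2=\int_{|\lambda|>1/h}\lambda^2\,d\mu,\qquad w(h_1,\dots,h_l)^2=\int\prod_{a=1}^l\min(1,h_a|\lambda|)^2\,d\mu,$$
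$$\mathcal I_k=\int_{1>h_1>\dots>h_{k-1}>0}\sigma(h_{k-1})\prod_{l=1}^{k-1}\frac{\sigma(h_l)}{w(h_1,\dots,h_l)}\;dh_1\cdots dh_{k-1}.$$

Let $B_0=[-1,1]$, $B_q=\{2^{q-1}<|\lambda|\le 2^q\}$ for $q\ge1$, and $m_q=\mu(B_q)$. Let $f$ be the density of the absolutely continuous part of $\mu$. Call $\mu$ **spread** if there is $c>0$ such that, for all large $q$, we have $f\ge c2^{-q}m_q$ on a subset of $[c2^q,2^q]$ of measure at least $c2^q$. This holds whenever, outside a bounded set, $\mu$ has a density comparable to a nonincreasing function of $|\lambda|$.

Fix an integer $k\ge3$.

**Theorem 1 (the criterion).**

(a) If $\mathbb E N_\psi(I)^k<\infty$ for one nondegenerate compact interval $I$ and one $\psi\in C^k(I)$, then the same holds for all of them. Call this property $(M_k)$.

(b) For every $\mu$, $(M_k)$ implies $\mathcal I_k<\infty$.

(c) If $k=3$, or if $\mu$ is spread, then $(M_k)$ holds if and only if $\mathcal I_k<\infty$.

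(d) If $k\ge25$, there are two spectral measures with the same masses $(m_q)$ and with $\mathcal I_k<\infty$, exactly one of which satisfies $(M_k)$.

Since $w(h)\asymp h$, the third moment is therefore finite, for any process and any level, exactly when
$$\int_0^1\!\!\int_0^h\frac{\sigma(h)\,\sigma(g)^2}{h\,w(h,g)}\,dg\,dh<\infty .$$

**Theorem 2 (the Geman condition of order $k$).** Consider the condition
$$\int\lambda^2\log^{k-1}(2+|\lambda|)\,d\mu<\infty.\tag{$G_k$}$$

(a) For every $\mu$, $(M_k)$ implies $(G_k)$.

(b) Suppose that outside a bounded set $\mu$ has a density $f$, with $|\lambda|^3f(\lambda)$ comparable to a nonincreasing function of $|\lambda|$. Then $(M_k)$ and $(G_k)$ are equivalent.

By Fubini's theorem, $(G_k)$ is the same as
$$\int_0^1\frac{r''(t)-r''(0)}{t}\,\log^{k-2}(1/t)\,dt<\infty.$$
In Cuzick's example the exact condition is thus $\beta>k$.

For the last theorem put $\tau_q=1+q(q-1)/2$, and define $d\ge 2$ by $\tau_d\le k<\tau_{d+1}$. Set
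$$\alpha_k=\frac{kd}{k-1+d(d+1)/2},\qquad 
\phi_k(x)=\begin{cases}x^{2\alpha_k},&k>\tau_d,\\ x^{2\alpha_k}\log^{2/d}(2+x),&k=\tau_d.\end{cases}$$

**Theorem 3 (the optimal spectral moment).**

(a) For every $\mu$, $\int\phi_k(|\lambda|)\,d\mu<\infty$ implies $(M_k)$.

(b) Let $\phi\ge0$ be nondecreasing, with $\liminf_{x\to\infty}\phi(x)/\phi_k(x)=0$. Then $(M_k)$ fails for some $\mu$ that satisfies $\int\phi(|\lambda|)\,d\mu<\infty$ and has a density nonincreasing in $|\lambda|$.

The exponents $\alpha_3,\dots,\alpha_9$ are $\frac65,\frac43,\frac32,\frac{18}{11},\frac74,\frac{32}{17},2$, and $\alpha_k\sim\sqrt{k/2}$. At $k=2$, both $(G_k)$ and the condition in Theorem 3(a) become Geman's condition.

If $m\ge2$ and $k=2m^2+m-1$, then $d=2m$, $k>\tau_d$ and $\alpha_k=m<\alpha_{k+1}$. This gives the following.

**Corollary.** For an integer $m\ge2$, the condition $\int\lambda^{2m}d\mu<\infty$ gives $2m^2+m-1$ finite moments, and in general not $2m^2+m$.

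For $m=2,3,4$ we get $9,20,35$ moments. The result of [2] gives $1,4,8$ under the stronger assumption of $C^m$ paths.

For $k\ge4$ and non-spread $\mu$, our explicit necessary and sufficient conditions do not coincide. In particular, I do not know whether $\mathcal I_k<\infty$ is always sufficient when $4\le k\le24$.

**Method.** Upper bounds come from a deterministic lemma: a function with $n+1$ zeros is, on some subinterval, no larger than a constant times its distance to the polynomials of degree $n$. Lower bounds come from sorting crossings by slope and averaging out high frequencies. We also use divided differences and local nondeterminism as in [4, 7, 8], the principle that many zeros force smallness [2, 17], and comparison with a random polynomial as in [9].

## 2. Preliminaries

Constants in $\lesssim$ and $\asymp$ may depend on $k$ and $\mu$. We write $\|\cdot\|_p$ for the $L^p(\mathbb P)$ norm, $\|F\|_J=\sup_J|F|$, and $\operatorname{sd}(\cdot\mid\cdot)$ for conditional standard deviation. Divided differences are written $F[x_0,\dots,x_l]$, and $N^{[k]}=N(N-1)\cdots(N-k+1)$. Since $\int\lambda^2d\mu<\infty$, the paths of $X$ are locally absolutely continuous and locally Hölder of every order below $1$.

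Put $n=k^2$ and
$$v(h)^2=\int\min(1,h|\lambda|)^{2n}d\mu,\qquad s(h)^2=\int\lambda^2\min(1,h|\lambda|)^{2n}d\mu,$$
$$\gamma(h)^2=\int\lambda^2\min(1,h|\lambda|)^{2}d\mu .$$
Thus $0<\sigma\le s\le\gamma$. We abbreviate $\sigma_j=\sigma(2^{-j})$, and likewise $v_j,s_j,\gamma_j$.

The functions $v,s,\gamma,w$ are nondecreasing in each argument, and doubling an argument changes them by a bounded factor. Moreover
$$s(h)^2\asymp\sum_q4^qm_q\min(1,2^qh)^{2n},\qquad w(h_1,\dots,h_l)^2\asymp\sum_qm_q\prod_a\min(1,2^qh_a)^2,\tag{1}$$
because the term $q=0$ is at most a constant times any fixed later nonzero term.

For distinct points $T=(t_1,\dots,t_k)$, let $d_i=\min_{a\ne i}|t_i-t_a|$. Let $\Sigma(T)$ be the covariance matrix of $(X(t_i),X'(t_i))_{i\le k}$, let $D(T)=\det\operatorname{Cov}(X(t_i))_{i\le k}$, and set
$$\rho(T)=D(T)^{-1/2}\prod_{i=1}^k\operatorname{sd}\big(X'(t_i)\mid X(t_1),\dots,X(t_k)\big).\tag{2}$$

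**Lemma 1.** There is $\delta\in(0,1]$ with the following property. Let $x_0,\dots,x_l$, $l<2k$, lie in an interval $I$ of length at most $\delta$, with no point occurring more than twice. If $LF=\sum_ac_aF[x_0,\dots,x_a]$ with real $c_a$, then $\|LX\|_2\gtrsim|c|$. Consequently
$$|L\psi|\lesssim\|\psi\|_{C^l(I)}\|LX\|_2.\tag{3}$$

Every linear combination of the values at these nodes and the derivatives at the double nodes is such an $L$.

*Proof.* Restrict $\mu$ to a bounded symmetric interval so that the restriction has at least $2k$ support points. Let $Y$ be the corresponding smooth process. Then $\|LX\|_2\ge\|LY\|_2$, and $(Y^{(a)}(0)/a!)_{a<2k}$ is nondegenerate. As the nodes tend to $0$, $Y[x_0,\dots,x_a]\to Y^{(a)}(0)/a!$ in $L^2$. Stationarity gives the first claim. The bound $|\psi[x_0,\dots,x_a]|\le\|\psi^{(a)}\|_I$ then gives (3). ∎

**Lemma 2.** If $|I|\le\delta$, then $\mathbb EN_\psi(I)^{[k]}\asymp\int_{I^k}\rho$, uniformly for $\psi$ in bounded subsets of $C^k(I)$.

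*Proof.* Write $X_T=(X(t_i))_i$. By Lemma 1 it has a density $p_T$. Rice's formula [6], valid whether finite or not, is
$$\mathbb EN_\psi(I)^{[k]}=\int_{I^k}p_T(\psi_T)\,\mathbb E\Big[\prod_i|X'(t_i)-\psi'(t_i)|\ \Big|\ X_T=\psi_T\Big]dT.$$
It does not require $C^1$ paths. Indeed, almost surely $X-\psi$ takes both signs near each of its zeros [20], so the zero counts of its dyadic polygonal interpolants increase to $N_\psi$. On a product of disjoint compact intervals, the formula for the interpolants passes to the limit by bounded convergence. Such products exhaust the complement of the diagonals.

By (3),
$$\langle\psi_T,(\operatorname{Cov}X_T)^{-1}\psi_T\rangle=\sup_{c\neq0}\frac{\langle c,\psi_T\rangle^2}{\operatorname{Var}\langle c,X_T\rangle}\lesssim1,$$
so $p_T(\psi_T)\asymp D(T)^{-1/2}$.

Let $L_i$ be the functional with $L_iX=X'(t_i)-\mathbb E[X'(t_i)\mid X_T]$. Given $X_T=\psi_T$, the variable $X'(t_i)-\psi'(t_i)$ has standard deviation $\kappa_i=\|L_iX\|_2$ and mean $-L_i\psi$, which is $O(\kappa_i)$ by (3). Hölder's inequality bounds the conditional expectation by $C\prod\kappa_i$.

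Conversely, the $i$-th factor is less than $\kappa_i/(2k)$ with conditional probability at most $1/(2k)$. So the conditional expectation is at least $\frac12(2k)^{-k}\prod\kappa_i$. ∎

**Proof of Theorem 1(a).** On short intervals, Lemma 2 shows that finiteness does not depend on $\psi$. For $\psi=0$ it does not depend on the interval, by stationarity and Minkowski's inequality. Now cover any compact interval by finitely many short ones. ∎

From now on $I=[0,\delta]$.

**Lemma 3.** Let $V\in\mathbb R^m$ and $G$ be jointly centred Gaussian, where $G$ takes values in a separable Banach space and $\mathbb E\|G\|^2\le A^2$. With constants depending only on $m$ and $A$,
$$\mathbb P(|V|\le\|G\|)\lesssim\det(\mathrm{Id}+\operatorname{Cov}V)^{-1/2}\lesssim\mathbb P(|V|\le1).$$

*Proof.* After a rotation, $V=(\kappa_a\xi_a)_a$ with independent standard normal $\xi_a$. The second inequality follows by requiring $|\kappa_a\xi_a|\le m^{-1/2}$ for each $a$.

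For the first, let $H=\{a:\kappa_a>1+2A\sqrt m\}$. Gaussian regression gives $G=G_0+\sum_{a\in H}\xi_ag_a$, where $\|g_a\|\le A$, $\mathbb E\|G_0\|^2\le A^2$, and $G_0$ is independent of $V_H=(V_a)_{a\in H}$. Hence $\|G\|\le\|G_0\|+|V_H|/2$, and the event implies $|V_H|\le2\|G_0\|$. This has probability at most $C\,\mathbb E\|G_0\|^{|H|}\prod_{a\in H}\kappa_a^{-1}$. All moments of a Gaussian norm are comparable, and the claim follows. ∎

We need a discrete form of $\mathcal I_k$. For integers $0\le j_1\le\dots\le j_{k-1}$ put $W_l=2^{j_l}w(2^{-j_1},\dots,2^{-j_l})$. Note that $W_1\asymp1$. For a positive sequence $u$ set
$$S[u]=\sum_{0\le j_1\le\dots\le j_{k-1}}u_{j_{k-1}}^2\prod_{l=2}^{k-1}\frac{u_{j_{l-1}}}{W_l}.$$

**Lemma 4.** The quantities $\mathcal I_k$, $S[\sigma]$ and $S[s]$ are all finite or all infinite. In particular, by (1), finiteness of $\mathcal I_k$ depends only on $(m_q)$.

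*Proof.* Let $u_j=\sigma_{j+1}$. Splitting the integral into dyadic cells gives $S[u]\lesssim\mathcal I_k\lesssim S[\sigma]\le S[s]$.

Put $u^{(Q)}_j=u_{(j-Q)_+}$. The map $(j_a)\mapsto((j_a-Q)_+)$ is at most $(Q+1)^k$-to-one, and it multiplies $W_l$ by at most $2^{Ql}$. Therefore
$$S[u^{(Q)}]\le(Q+1)^k2^{Qn/2}S[u].$$
Splitting the integral defining $s_j$ over the sets $B_q$, and using $u_0>0$, gives $s_j\lesssim\sum_{q\ge0}2^{-nq}u_j^{(q)}$. Insert this in the $k$ factors of each term of $S[s]$, and let $Q$ be the largest of the $k$ indices $q$. Since $u^{(q)}\le u^{(Q)}$,
$$S[s]\lesssim\sum_Q(Q+1)^k2^{-nQ}S[u^{(Q)}]\lesssim S[u].\qquad∎$$

## 3. Zeros force flat intervals

**Lemma 5.** There is a constant $C_n$ with the following property. Let $F$ be Hölder of every order below $1$ and vanish at $z_0<\dots<z_n$. Then some nondegenerate compact interval $J\subset[z_0,z_n]$ satisfies
$$\|F\|_J\le C_n\inf_{\deg Q\le n}\|F-Q\|_J .$$

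We call such an interval *flat*.

*Proof.* Suppose not. Then there are functions $F_\nu$, with zeros $z_i=z_i^\nu$, such that $\inf_Q\|F_\nu-Q\|_J<\|F_\nu\|_J/\nu$ for all $J\subset[z_0,z_n]$.

Fix $\theta\in(\frac n{n+1},1)$. The function $|F_\nu(t)|/\prod_i|t-z_i|^\theta$ extends continuously by $0$ at the $z_i$. So it attains a positive maximum on $[z_0,z_n]$ at some other point. After an affine change of variable and multiplication of $F_\nu$ by a constant, that point is $0$ and
$$\min_i|z_i|=1,\qquad F_\nu(0)=1,\qquad|F_\nu(t)|\le\prod_i|1-t/z_i|^\theta\quad\text{on }[z_0,z_n]\supset[-1,1].$$

Along a subsequence, $z_i\to\zeta_i\in[-\infty,\infty]$. On each compact subinterval of $(\zeta_0,\zeta_n)$ the $F_\nu$ are bounded, so their distance to the polynomials of degree at most $n$ tends to $0$. A further subsequence therefore converges locally uniformly to such a polynomial $Q$. It satisfies $Q(0)=1$ and
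$$|Q|\le|\Omega|^\theta\ \text{ on }(\zeta_0,\zeta_n),\qquad\Omega(t)=\prod_{\zeta_i\text{ finite}}(1-t/\zeta_i),\qquad \deg\Omega\ge1 .$$

All roots of $\Omega$ lie in the closure of this interval. At a root of multiplicity $q\le n+1$, the polynomial $Q$ vanishes to order at least $\theta q>q-1$, hence to order at least $q$. So $\deg\Omega\le\deg Q\le n$.

Thus some $\zeta_i$ is infinite, and the interval is unbounded. Comparing growth at infinity gives $\deg Q\le\theta\deg\Omega<\deg\Omega$, a contradiction. ∎

Now let $Z=\sum_{q\ge0}Y_q$, where the $Y_q$ are independent centred stationary Gaussian processes, with variance $m_q$ and spectrum in $[-2^q,2^q]$. The process $X$ has this form in law. Put $Z_j=\sum_{q\le j}Y_q$ and
$$R_j(t)=\sup_{|u-t|\le2^{-j}}|Z(u)-Z_j(u)|+2^{-j(n+1)}\sup_{|u-t|\le2^{-j}}|Z_j^{(n+1)}(u)|.$$
We claim that
$$\|R_j(t)\|_2^2\lesssim\epsilon_j^2:=\sum_{q\le j}m_q4^{-(n+1)(j-q)}+\sum_{q>j}m_q2^{(q-j)/2}.\tag{4}$$

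Indeed, let $Y$ be stationary Gaussian with spectrum in $[-\Lambda,\Lambda]$. On an interval of length $1/\Lambda$, the bound $\sup|Y|\le|Y(a)|+\int|Y'|$ gives $\|\sup|Y|\|_8\lesssim\|Y(0)\|_2$. On a union of $M$ such intervals we get $CM^{1/8}\|Y(0)\|_2$. Apply this to $Z_j^{(n+1)}$ and to each $Y_q$ with $q>j$, and use the Cauchy–Schwarz inequality in $q$. This gives (4).

Let $J\subset I$ be flat for $Z$, with $2^{-j-1}<|J|\le2^{-j}$, and let $t\in J$. The Taylor polynomial $Q$ of $Z_j$ at $t$, of degree $n$, satisfies $\|Z-Q\|_J\le R_j(t)$. By flatness, $\|Z\|_J+\|Q\|_J\lesssim R_j(t)$. Markov's inequality for polynomials then bounds $Q'(t)=Z_j'(t)$. So, for a suitable constant $C$, the event
$$E_j(t)=\{|Z(t)|+2^{-j}|Z_j'(t)|\le CR_j(t)\}$$
holds for every $t\in J$.

If $Z$ has at least $(n+1)M$ zeros in $I$, Lemma 5 gives $M$ disjoint flat intervals. Integrating over them gives
$$M\le\sum_{j\ge0}2^{j+1}\int_I\mathbf 1_{E_j(t)}\,dt.\tag{5}$$
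Integrating over products of the middle thirds of $k$ distinct ones gives
$$M^{[k]}\lesssim\int_{I^k}\ \sum_{j_1,\dots,j_k\ge0:\ 2^{-j_i}\le6d_i}\ \prod_{i=1}^k2^{j_i}\mathbf 1_{E_{j_i}(t_i)}\ dT.\tag{6}$$

## 4. Necessity, and sufficiency for spread spectra

Let $X^*=\sum_qY_q^*$, where the $Y_q^*$ are independent and $Y^*_q$ has the uniform spectral measure of mass $m_q$ on $[-2^q,2^q]$. Write $\Sigma_*,D_*,\rho_*$ for the objects attached to $X^*$. The functions $\sigma,v,s,w$ always refer to $\mu$. Decrease $\delta$ so that Lemmas 1 and 2 also apply to $X^*$.

### Comparison with $X^*$

We use the Turán–Nazarov inequality [16]. If $p(\lambda)=\sum_{a=1}^mc_ae^{it_a\lambda}$ with real $t_a$, and $E$ is a subset of positive measure of an interval $J$, then
$$\sup_J|p|\le(C|J|/|E|)^{m-1}\sup_E|p|$$
with an absolute constant $C$.

Let $L$ be a real linear combination of values and first derivatives at $k$ or fewer points, and let $p_L(\lambda)=L(e^{i\lambda\cdot})$. It is a locally uniform limit of such sums with $m\le2k$. Apply the inequality to the part of $E$ where $|p_L|^2$ is at most twice its mean. This gives
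$$\sup_J|p_L|^2\le \frac{C_{k,c}}{|E|}\int_E|p_L|^2\qquad\text{whenever }E\subset J,\ |E|\ge c|J|.\tag{7}$$

**Lemma 6.** For $T\in I^k$ we have $\Sigma(T)\preceq C\Sigma_*(T)$. If $\mu$ is spread, then also $\Sigma_*(T)\preceq C\Sigma(T)$, and hence $\rho\asymp\rho_*$.

*Proof.* By (7) with $E=J$,
$$\|LX\|_2^2=\int|p_L|^2d\mu\le\sum_qm_q\sup_{[-2^q,2^q]}|p_L|^2\asymp\|LX^*\|_2^2.$$
Let $\mu$ be spread. For large $q$, (7) bounds the $q$-th term of the sum by $C\int_{[c2^q,2^q]}|p_L|^2d\mu$, and these intervals have bounded overlap. The finitely many other terms are $\lesssim\|LX\|_2^2$, by (3) applied to $\cos\lambda t$ and $\sin\lambda t$. Finally, determinants and conditional variances are monotone functions of the covariance matrix. ∎

**Lemma 7.** Let $Y$ have the uniform spectral measure of mass $1$ on $[-\Lambda,\Lambda]$. Let $t,t_1,\dots,t_l$ be distinct, with $1\le l<k$, and let $h=\min_a|t-t_a|$. With constants depending only on $k$:

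1. $\operatorname{sd}(Y(t)\mid Y(t_1),\dots,Y(t_l))\gtrsim\prod_a\min(1,\Lambda|t-t_a|)$.
2. Each of $Y(t)$ and $Y'(t)/\Lambda$ has conditional standard deviation $\gtrsim\min(1,\Lambda h)^n$, given the other one and all the $Y(t_a),Y'(t_a)$.

*Proof.* Rescale so that $\Lambda=1$ and $t=0$. Let $\varphi$ be a trigonometric sum with frequencies in $[-1,1]$ and coefficients of total modulus at most $1$. By (7), $|L\varphi|\le\sup_{[-1,1]}|p_L|\lesssim\|LY\|_2$.

Take for $L$ the prediction error in question. For part 1 use
$$\varphi(u)=\prod_a\sin(\omega_a(u-t_a)),\qquad\omega_a=\min\Big(\frac1{4k},\frac1{|t_a|}\Big).$$
It vanishes at the $t_a$, and $|\varphi(0)|\gtrsim\prod_a\min(1,|t_a|)$.

For part 2 use $\varphi(u)^2\varphi(-u)^2$ and $\varphi(u)^2\varphi(-u)^2\sin(u/(4k))$. Both vanish to second order at the $t_a$. Their value and derivative at $0$ are $(\varphi(0)^4,0)$ and $(0,\varphi(0)^4/(4k))$ respectively. Since $4(k-1)\le n$, the claim follows. ∎

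The conditional variance for a sum of independent processes is at least the sum of the corresponding conditional variances of the summands. Hence
$$\operatorname{sd}(X^*(t)\mid X^*(t_1),\dots,X^*(t_l))\gtrsim w(|t-t_1|,\dots,|t-t_l|).\tag{8}$$
Likewise, given the other $2k-1$ coordinates, $X^*(t_i)$ and $X^{*\prime}(t_i)$ have conditional standard deviations $\gtrsim v(d_i)$ and $\gtrsim s(d_i)$. Therefore
$$\Sigma_*(T)\succeq c\operatorname{diag}\big(v(d_i)^2,s(d_i)^2\big)_{i\le k}.\tag{9}$$

Define
$$\mathcal J=\int_{I^k}\frac{\prod_is(d_i)^2}{\sqrt{\det\Sigma_*(T)}}\,dT.$$
We prove in four steps that
$$(M_k)\text{ for }X\ \Longrightarrow\ \mathcal J<\infty\ \Longrightarrow\ (M_k)\text{ for }X^*\ \Longrightarrow\ \mathcal I_k<\infty\ \Longrightarrow\ \mathcal J<\infty .$$
This gives Theorem 1(b). By Lemmas 2 and 6, it also gives Theorem 1(c) for spread $\mu$.

### Step 1: $(M_k)$ for $X$ implies $\mathcal J<\infty$

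Let $\chi_{-1}=1$ and $\chi_j=\min(1,2^{-j}|\lambda|)^{2n}$ for $j\ge0$. Realize $X$ as a sum of independent processes with spectral measures $(\chi_i-\chi_{i+1})\mu$, $i\ge-1$. Let $\mathcal F_j$ be generated by those with $i<j$, and let $A_j$ be their sum.

Then $X-A_j$ is independent of $\mathcal F_j$. Its value and derivative at a given point are independent, with variances $v_j^2$ and $s_j^2$.

We have $s_j\downarrow0$. For each interval $(2^{b-1},2^b]$, $b\in\mathbb Z$, that contains some $s_j$, select the largest such $j$ and call the interval $H_j$. Let $\mathcal S$ be the set of selected indices. For $j\in\mathcal S$ and $0<\eta\le1$ put
$$f_j=\frac1{2\eta}\int_I\mathbf 1\{|X(t)|\le\eta,\ |X'(t)|\in H_j\}\,|X'(t)|\,dt.$$
The $H_j$ are disjoint, so the area formula gives $\sum_jf_j\le\frac1{2\eta}\int_{-\eta}^\eta N_u(I)\,du$. By Lemma 2, this is bounded in $L^k$ uniformly in $\eta$.

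If $|x|\le s_j$ and $\xi$ is standard normal, then $|x+s_j\xi|\in H_j$ with probability bounded below. So for $\eta\le v_j$,
$$\mathbb E[f_j\mid\mathcal F_j]\gtrsim g_j:=\frac{s_j}{v_j}\int_I\mathbf 1\{|A_j(t)|\le v_j,\ |A_j'(t)|\le s_j\}\,dt.$$
The dual form of Doob's inequality [5] states that $\|\sum_j\mathbb E[f_j\mid\mathcal F_j]\|_k\le k\|\sum_jf_j\|_k$ for nonnegative $f_j$. Apply it to finite sums, with $\eta$ small, and use monotone convergence. We obtain
$$\mathbb E\Big(\sum_{j\in\mathcal S}g_j\Big)^k<\infty.\tag{10}$$

Expand (10) as an integral over $T\in I^k$ of a sum over $j_1,\dots,j_k$. For each $T$ we keep one term. Take $j$ with $2^{-j}\le d_i<2^{1-j}$, and let $j_i\in\mathcal S$ be the index with $s_j\in H_{j_i}$. Then $j_i\ge j$, so $v_{j_i}\le v(d_i)$, while $s_{j_i}\asymp s(d_i)$.

Let $\Delta=\operatorname{diag}(v_{j_i}^2,s_{j_i}^2)_i$ and $\Gamma=\operatorname{Cov}(A_{j_i}(t_i),A'_{j_i}(t_i))_i$. By Lemma 3, the retained term is
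$$\gtrsim\det(\Gamma+\Delta)^{-1/2}\prod_is_{j_i}^2 .$$
Writing $A_j=X-(X-A_j)$ shows that $\Gamma\preceq2\Sigma+C\Delta$. By Lemma 6 and (9), $\Gamma+\Delta\preceq C\Sigma_*$. So the retained term is at least a constant times the integrand of $\mathcal J$.

### Step 2: $\mathcal J<\infty$ implies $(M_k)$ for $X^*$

Apply Section 3 to $Z=X^*$, and put $b_j=2^j\epsilon_j$. We first prove a summation estimate.

Fix $h\in(0,1]$, and let $j_0$ be the least $j\ge0$ with $2^{-j}\le6h$. Put
$$c_q=4^qm_q4^{-n(j_0-q)_+},\qquad u_j^2=\sum_{q\le j}c_q,\qquad\beta_j(h)^2=u_j^2+b_j^2.$$
By (1), $\sum_qc_q\asymp s(h)^2$. For $j\ge j_0$,
$$b_j^2=\sum_{q\le j}c_q4^{-n(j-\max(q,j_0))}+\sum_{q>j}c_q2^{-3(q-j)/2}.$$
Hence $\beta_j(h)\lesssim s(h)$. Also $\beta_j(h)\ge u_q$ for $q\le j$, and $\beta_j(h)\ge2^{-3(q-j)/4}u_q$ for $q>j$. Summing first over $j$, we get
$$\sum_{j\ge j_0}\frac{b_j^2}{\beta_j(h)}\lesssim\sum_{q:\,c_q>0}\frac{c_q}{u_q}\le2\Big(\sum_qc_q\Big)^{1/2}\lesssim s(h).\tag{11}$$

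Now fix $T$ and indices with $2^{-j_i}\le6d_i$. Let $U_i=Z_{j_i}'(t_i)+b_{j_i}\xi_i$, with new independent standard normal variables $\xi_i$. Apply Lemma 3 with
$$V=\big(Z(t_i)/\epsilon_{j_i},\ Z'_{j_i}(t_i)/b_{j_i}\big)_i,\qquad\|G\|=C\sum_iR_{j_i}(t_i)/\epsilon_{j_i},$$
as (4) allows. This gives
$$\mathbb P\Big(\bigcap_iE_{j_i}(t_i)\Big)\lesssim\big(\det\operatorname{Cov}(Z(t_i),U_i)_i\big)^{-1/2}\prod_i\epsilon_{j_i}b_{j_i}.$$

Replace the $U_i$ by $Z'(t_i)$, one at a time. At the $i$-th replacement, the conditional standard deviation of $U_i$ given the other $2k-1$ variables is $\gtrsim\beta_{j_i}(d_i)$. To see this, condition on all the $Y_q^*(t_a)$, and on $Y_q^{*\prime}(t_a)$ and $\xi_a$ for $a\neq i$, and use Lemma 7.

Furthermore,
$$\|Z'(t_i)-U_i\|_2^2\le\sum_{q>j_i}4^qm_q+b_{j_i}^2\lesssim s(d_i)^2.$$
So this replacement multiplies the square root of the determinant by at most
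$$1+Cs(d_i)/\beta_{j_i}(d_i)\lesssim s(d_i)/\beta_{j_i}(d_i).$$
After all $k$ replacements the matrix is $\Sigma_*(T)$. Therefore
$$\mathbb P\Big(\bigcap_iE_{j_i}(t_i)\Big)\prod_i2^{j_i}\lesssim\frac1{\sqrt{\det\Sigma_*(T)}}\prod_i\frac{s(d_i)\,b_{j_i}^2}{\beta_{j_i}(d_i)} .$$
By (11), the expectation of the right side of (6) is $\lesssim\mathcal J$. Thus $X^*$ satisfies $(M_k)$.

### Step 3: $(M_k)$ for $X^*$ implies $\mathcal I_k<\infty$

Let $0\le x_0<\dots<x_l$ with $x_a\ge2x_{a-1}$. Then
$$|e^{i\lambda\cdot}[x_0,\dots,x_l]|\le4^l\prod_{a=1}^l\min(|\lambda|,1/x_a).\tag{12}$$
If $|\lambda|x_l\le1$, this follows from the bound $|\lambda|^l$ on the $l$-th derivative. Otherwise it follows by induction on $l$, from the recursion for divided differences and $x_l-x_0\ge x_l/2$.

Consider $T=(t,t+h_1,\dots,t+h_{k-1})$ with $0<t,h_1<\delta/2$ and $0<h_{l+1}<h_l/2$. Predict the value at $t+h_l$ by Lagrange interpolation from $t,t+h_1,\dots,t+h_{l-1}$. By (12), the error for $e^{i\lambda\cdot}$ is $\lesssim\prod_{a\le l}\min(1,|\lambda|h_a)$. By (1), the error for $X^*$ has norm $\lesssim w(h_1,\dots,h_l)$. Thus $\sqrt{D_*(T)}\lesssim\prod_lw(h_1,\dots,h_l)$.

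The nearest-neighbour distance is $h_{k-1}$ at $t$, and at least $h_l/2$ at $t+h_l$. So (9) gives
$$\rho_*(T)\gtrsim s(h_{k-1})\prod_{l=1}^{k-1}\frac{s(h_l)}{w(h_1,\dots,h_l)}.$$
Substitute $h_l=\delta2^{-l}h_l'$, and use doubling and $s\ge\sigma$. This gives $\int_{I^k}\rho_*\gtrsim\mathcal I_k$, and Lemma 2 applies.

### Step 4: $\mathcal I_k<\infty$ implies $\mathcal J<\infty$

By (9), $\det\Sigma_*\gtrsim D_*\prod_is(d_i)^2$. So the integrand of $\mathcal J$ is $\lesssim D_*^{-1/2}\prod_is(d_i)$.

Let $h_1\ge\dots\ge h_{k-1}$ be the gaps between consecutive points of $T$, sorted by length. Assign the smallest gap to both its endpoints. Assign to every other point its adjacent gap in the direction of the smallest one. Each remaining gap is used once, so
$$\prod_is(d_i)\le s(h_{k-1})\prod_ls(h_l).$$

Next, cut $T$ successively at the gaps $h_1,h_2,\dots$, keeping exactly one marked point in each cluster. The $l$-th cut requires one new marked point. Each of the other $l$ clusters is separated from it by the gap adjacent to that cluster on the side facing the new point. These gaps are $h_1,\dots,h_l$ in some order. By (8),
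$$\sqrt{D_*(T)}\gtrsim\prod_lw(h_1,\dots,h_l).$$
Summing over the finitely many orderings and over dyadic cells gives $\mathcal J\lesssim S[s]$. This is finite by Lemma 4. ∎

## 5. Proof of Theorem 2

By Fubini's theorem, $(G_k)$ is equivalent to $\sum_j(j+1)^{k-2}\sigma_j^2<\infty$.

**(a)** By Theorem 1(b) and Lemma 4, it suffices to show that $S[\sigma]<\infty$ implies $(G_k)$.

Directly from the definitions,
$$W_l\le\gamma_{j_{l-1}}\quad(l\ge2),\qquad\gamma_{i+1}^2\le\gamma_i^2/4+\sigma_i^2.$$
Call $i$ good if $\sigma_i\ge\gamma_i/2$. If $i$ is not good, then $\gamma_{i+1}^2\le\gamma_i^2/2$.

Fix $j$. If fewer than $j/2$ indices $i<j$ are good, then $\sigma_j^2\le\gamma_j^2\lesssim2^{-j/2}$. Otherwise, the terms of $S[\sigma]$ with $j_{k-1}=j$ and all other indices good add up to at least $cj^{k-2}\sigma_j^2$. Hence $\sum_jj^{k-2}\sigma_j^2\lesssim1+S[\sigma]$.

**(b)** The measure is spread, so it suffices to show that $(G_k)$ implies $S[\sigma]<\infty$.

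Put $\Delta_j=\sigma_j^2-\sigma_{j+1}^2$. By hypothesis there is $j_*$ such that $\Delta_{j'}\lesssim\Delta_j$ for $j'\ge j\ge j_*$. Let $K_j$ be the least $K$ with $\sigma_K^2\le\sigma_j^2/2$. It is nondecreasing in $j$, and $K_j>j$. For $j\ge j_*$ and $i\le j$,
$$\sigma_i^2-\sigma_{j+1}^2\gtrsim(j-i+1)\Delta_j,\qquad\sigma_j^2\le2(\sigma_j^2-\sigma_{K_j}^2)\lesssim K_j\Delta_j.$$

Take $i=j_{l-1}$ and $j=j_l$. The frequencies $2^i<|\lambda|\le2^{j+1}$ give $W_l^2\ge(\sigma_i^2-\sigma_{j+1}^2)/4$. Hence
$$\frac{\sigma_i^2}{W_l^2}\lesssim1+\frac{\sigma_{j+1}^2}{\sigma_i^2-\sigma_{j+1}^2}\lesssim\frac{K_j}{j-i+1}.$$
The resulting bound on $\sigma_i^2/W_l^2$ also holds in the finitely many cases with $j<j_*$.

Since $\sum_{i\le j}\sqrt{K_j/(j-i+1)}\lesssim K_j$, summing successively over $j_1,\dots,j_{k-2}$ gives
$$S[\sigma]\lesssim\sum_j\sigma_j^2K_j^{k-2}\lesssim\sum_{K\ge0}(K+1)^{k-3}\sum_{j:\,K_j>K}\sigma_j^2 .$$
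If $K_j>K$, then $\sigma_j^2<2\sigma_K^2$. So the inner sum is at most $2(K+1)\sigma_K^2+\sum_{j>K}\sigma_j^2$. The total is $\lesssim\sum_j(j+1)^{k-2}\sigma_j^2$. ∎

## 6. The third moment for an arbitrary spectrum

We complete the proof of Theorem 1(c). Let $k=3$ and $\mathcal I_3<\infty$. By Lemma 4, $S[\sigma]<\infty$, and by Section 5, $(G_3)$ holds.

By stationarity and reflection it suffices to integrate $\rho(-g,0,h)$ over $0<g\le h$, $g+h\le\delta$. Put
$$U_{g,h}=X[0,h]-X[-g,0]=(g+h)X[-g,0,h].$$
Lemma 1 gives $\|U_{g,h}+aX(0)+bX[0,h]\|_2\gtrsim|a|+|b|$. By the triangle inequality, the same norm is then $\gtrsim\|U_{g,h}\|_2$. Also, by Lemma 1, the covariance determinant of $(X(0),X[0,h])$ is bounded below. Hence $\sqrt D\gtrsim gh\|U_{g,h}\|_2$.

Since $\|X'(t)-X[t,t']\|_2\lesssim\gamma(|t-t'|)$, we obtain
$$\rho(-g,0,h)\lesssim\frac{\gamma(h)\gamma(g)^2}{gh\,\|U_{g,h}\|_2}.\tag{13}$$

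For $0\le i\le j$, let $\langle\cdot\rangle$ denote the average over $h\in[2^{-i-1},2^{-i}]$ and $g\in[2^{-j-1},2^{-j}]$. Put $W_{i,j}=2^jw(2^{-i},2^{-j})$.

**Lemma 8.** $\displaystyle\big\langle\|U_{g,h}\|_2^{-1}\big\rangle\lesssim\sum_{q=0}^{j-i}\frac{2^{-3q/4}}{W_{i,j-q}}$.

*Proof.* We have $W_{i,j}^2=A^2+B^2$ and $W_{i,j-q}^2\le A^2+4^{-q}B^2$, where
$$A^2=\int_{|\lambda|\le2^j}\lambda^2\min(1,2^{-i}|\lambda|)^2d\mu,\qquad B^2=4^j\mu(|\lambda|>2^j).$$
With $x=|\lambda|g$ and $y=|\lambda|h$,
$$\|U_{g,h}\|_2^2=\int\lambda^2|\Phi|^2d\mu,\qquad\operatorname{Re}\Phi=\frac{1-\cos x}x+\frac{1-\cos y}y,\qquad\operatorname{Im}\Phi=\frac{\sin x}x-\frac{\sin y}y.$$
If $x\le1$, then $|\Phi|\gtrsim\min(1,y)$: use the real part for $y\le\pi$ and the imaginary part for $y>\pi$. So $\|U_{g,h}\|_2\gtrsim A$. This proves the lemma when $A\ge B$.

Assume $A<B$, and put $\kappa=\max(A/B,2^{i-j})\le1$. Fix $|\lambda|>2^j$ and let $x_0=2^{-j}|\lambda|>1$, so that $x$ ranges over $[x_0/2,x_0]$.

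Where $\operatorname{dist}(x,2\pi\mathbb Z)\ge1/2$, we have $x_0\operatorname{Re}\Phi\gtrsim1$. On each of the $O(x_0)$ remaining intervals, $x_0\partial_x\operatorname{Im}\Phi\gtrsim1$. So for every $y$ and every $\eta\in(0,1]$, the average over $x$ of $(\eta+x_0|\Phi|)^{-1}$ is $\lesssim\log(2/\eta)\lesssim\eta^{-1/4}$.

Moreover $x_0|\Phi|\ge2^{i-j}(1-\cos y)$, so
$$A/B+x_0|\Phi|\gtrsim\kappa\sin^2(y/2)+x_0|\Phi|.$$
The variable $y$ ranges over an interval of length at least $1/2$, on which $|\sin(y/2)|^{-1/2}$ has bounded average. Averaging first in $x$ and then in $y$, we get
$$\big\langle(A/B+x_0|\Phi|)^{-1}\big\rangle\lesssim\kappa^{-1/4}.$$

Let $\bar\mu$ be the normalized restriction of $\mu$ to $\{|\lambda|>2^j\}$. Then $\|U_{g,h}\|_2\gtrsim B\int(A/B+x_0|\Phi|)\,d\bar\mu$. Jensen's inequality gives $\langle\|U_{g,h}\|_2^{-1}\rangle\lesssim B^{-1}\kappa^{-1/4}$.

Choose an integer $q\in[0,j-i]$ with $2^{-q}\asymp\kappa$. Then $W_{i,j-q}\lesssim\kappa B$, which proves the lemma. ∎

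By (13), Lemma 8 and $\gamma_j\le\gamma_{j-q}$,
$$\int_{I^3}\rho\lesssim\sum_{i\le j}\frac{\gamma_i\gamma_j^2}{W_{i,j}}.$$
Note that $\gamma_j^2\le\gamma_i^2\le W_{i,j}^2+\sigma_j^2$.

The terms with $W_{i,j}\ge\sigma_j$ are $\lesssim\gamma_j^2$. Their sum is finite, because
$$\sum_j(j+1)\gamma_j^2\lesssim\int\lambda^2\log^2(2+|\lambda|)\,d\mu<\infty.$$
The other terms are $\lesssim\sigma_j^3/W_{i,j}\le\sigma_i\sigma_j^2/W_{i,j}$, so their sum is $\lesssim S[\sigma]$. Lemma 2 now gives $(M_3)$. ∎

## 7. Proof of Theorem 3

Write $\alpha=\alpha_k$. We have $1<\alpha<d<k$ and
$$\frac k\alpha=d+\frac{k-\tau_d}d.\tag{14}$$

### Sufficiency

Put
$$c_j^2=\sum_q4^{\alpha q}m_q2^{-|q-j|/k},\qquad\eta_j=c_j2^{-\alpha j}.$$
Then $\epsilon_j\le\eta_j$ and $2^{-1/(2k)}\le c_{j+1}/c_j\le2^{1/(2k)}$. The hypothesis gives $\sum c_j^2<\infty$. When $k=\tau_d$ it gives $\sum(j+1)^{2/d}c_j^2<\infty$, and hence $\sum(j+1)c_j^d<\infty$.

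**Reduction to a polynomial.** Let $P(t)=\sum_{l=0}^k\xi_lt^l$, with independent standard normal coefficients. By (3) applied to monomials, $\operatorname{Cov}(P(t_i))_i\preceq C\operatorname{Cov}(X(t_i))_i$ on $I^k$.

Apply Section 3 to $Z=X$. By (4) and both halves of Lemma 3,
$$\mathbb P\Big(\bigcap_iE_{j_i}(t_i)\Big)\lesssim\det\big(\mathrm{Id}+\operatorname{Cov}(X(t_i)/\eta_{j_i})_i\big)^{-1/2}\lesssim\mathbb P\big(|P(t_i)|\le\eta_{j_i}\text{ for all }i\big).$$
Let $\ell(\eta)$ be the measure of $\{t\in[0,1]:|P(t)|\le\eta\}$. Expanding the $k$-th power of (5), we see that it suffices to prove
$$\sum_j2^j\ell(\eta_j)\in L^k(\mathbb P).\tag{15}$$

The sublevel set has at most $k$ components. If $\ell(\eta)>y$, it therefore contains an interval of the grid of mesh $y/(2k)$. At the left endpoint of that interval, Markov's inequality gives $|P^{(l)}|\lesssim\eta y^{-l}$ for all $l$. For $q\le k+1$, the vector $(P^{(l)}(t))_{l<q}$ has a density bounded uniformly in $t\in[0,1]$. A union bound gives
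$$\mathbb P(\ell(\eta)>y)\lesssim y^{-1}\prod_{l<q}\eta y^{-l}=\eta^qy^{-\tau_q},\qquad1\le q\le k+1.\tag{16}$$

**The case $\tau_d<k<\tau_{d+1}$.** Put $y_j=2^{-\alpha j/d}$ and, for $b\in\mathbb Z$,
$$V_b=\sum_j2^{j+b}y_j\,\mathbf 1\{\ell(\eta_j)>2^by_j\}.$$
The sum in (15) is at most $2\sum_bV_b$. Since $2^jy_j$ increases geometrically, $V_b^k$ is at most a constant times the sum of the $k$-th powers of its terms.

Apply (16) with $q=d$ and with $q=d+1$. By (14) the powers of $2^j$ cancel, leaving
$$\mathbb EV_b^k\lesssim\sum_j\min\big(c_j^d\,2^{b(k-\tau_d)},\ c_j^{d+1}2^{-b(\tau_{d+1}-k)}\big)\lesssim2^{-|b|}.$$
Minkowski's inequality gives (15).

**The case $k=\tau_d$.** Here $d\ge3$, and $\alpha=k/d=(d-1)/2+1/d$ is at distance at least $1/d$ from the integers. We claim that
$$\sum_j2^j\ell(\eta_j)\lesssim\sup_j2^j\ell(3\eta_j),\tag{17}$$
with a deterministic constant.

Let $\mathcal Z$ consist of $0$, $1$ and the roots of $PP'$ in $[0,1]$. It has at most $2k+1$ points, and it meets every component of every sublevel set. For $z\in\mathcal Z$ with $|P(z)|\le\eta$, put
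$$\ell_z(\eta)=\min\Big(1,\ \min_{1\le l\le k}\big(\eta/|P^{(l)}(z)|\big)^{1/l}\Big).$$
By Markov's inequality, the component containing $z$ has length $\lesssim\ell_z(\eta)$. By Taylor's formula, $\ell_z(\eta)\le\ell(3\eta)$.

For each $z$, group the indices $j$ with $|P(z)|\le\eta_j$ according to which term attains the minimum in $\ell_z(\eta_j)$. Each of the sequences $2^j$ and $2^j\eta_j^{1/l}=(c_j2^{(l-\alpha)j})^{1/l}$ is geometrically increasing or geometrically decreasing, because $|l-\alpha|\ge1/d>1/(2k)$. So the sum of $2^j\ell_z(\eta_j)$ over one group is at most a constant times its supremum. This proves (17).

Integrating (16) with $q=d$ over $y>\eta$ gives $\mathbb E\ell(\eta)^k\lesssim\eta^d\log(2+1/\eta)$. Since $\log(2+1/\eta_j)\lesssim j+1$, the $k$-th moment of the left side of (17) is
$$\lesssim\sum_j2^{jk}\,\mathbb E\ell(3\eta_j)^k\lesssim\sum_j(j+1)c_j^d<\infty.$$
This proves (15), and part (a).

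### Optimality

Replacing $\phi$ by $\phi+1+x^2$, we may assume $\phi\ge1+x^2$. Let $\mu$ be the sum over $\nu\ge0$ of the uniform measures of mass $a_\nu^2$ on $[-\Lambda_\nu,\Lambda_\nu]$. We take $a_0=\Lambda_0=1$, and choose the other parameters inductively so that
$$\Lambda_\nu\ge2\Lambda_{\nu-1},\qquad a_\nu\le a_{\nu-1}/2,\qquad a_\nu^2\phi(\Lambda_\nu)\le2^{-\nu}.$$
Then $\int\phi(|\lambda|)\,d\mu<\infty$, and the density is nonincreasing in $|\lambda|$.

At step $\nu$, write $\Lambda=\Lambda_\nu$ and $a=a_\nu=A\phi_k(\Lambda)^{-1/2}$. For any fixed $A$, the three conditions hold for some arbitrarily large values of $\Lambda$. Fix $d'$ with $\max(\alpha,d-1)<d'<d$. For large $\Lambda$ we also have $a^{1/d'}\ge4/\Lambda$.

Restrict the integral $\mathcal I_k$ to $h_1=h\in[a^{1/d'},a^{1/d}]$ and $h_2,\dots,h_{k-1}\in(h/2,h)$. On this region, whatever the later choices,
$$\sigma(h_l)\ge ca\Lambda,\qquad w(h_1,\dots,h_l)\le C_\nu\max(h^l,a),$$
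where $c$ is absolute and $C_\nu$ depends only on $k$ and $\Lambda_{\nu-1}$. The maximum equals $h^l$ for $l<d$ and $a$ for $l\ge d$. Hence, for large $\Lambda$,
$$\mathcal I_k\ge c_\nu\Lambda^ka^d\int_{a^{1/d'}}^{a^{1/d}}h^{k-\tau_d-1}\,dh\ge c_\nu'A^{k/\alpha}.$$
The last step uses (14). When $k=\tau_d$, the integral is comparable to $\log\Lambda$ and cancels the logarithm coming from $\phi_k$.

The constant $c_\nu'$ does not depend on $A$ or $\Lambda$. Choose $A$ so that the right side exceeds $\nu$, and then choose $\Lambda$. This gives $\mathcal I_k=\infty$, so $(M_k)$ fails by Theorem 1(b). ∎

## 8. Proof of Theorem 1(d)

Let $\Lambda_\nu=2^{\nu^2}$ and $a_\nu=2^{-k\nu}/\Lambda_\nu$. With independent standard normal coefficients, put
$$X(t)=\sum_{\nu\ge1}a_\nu(\xi_\nu\cos\Lambda_\nu t+\xi_\nu'\sin\Lambda_\nu t).$$

For $(\nu-1)^2\le j<\nu^2$ we have $\sigma_j\asymp2^{-k\nu}$. If $j_{l-1}$ is in this range, the atoms at $\pm\Lambda_\nu$ give $W_l\ge\Lambda_{\nu-1}a_\nu\gtrsim4^{-\nu}\sigma_{j_{l-1}}$. Therefore
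$$S[\sigma]\lesssim\sum_\nu\nu^{2k}\,4^{-k\nu}\,4^{(k-2)\nu}<\infty.$$
So $\mathcal I_k<\infty$. The measure that is uniform on each $B_q$, with the same masses $m_q$, is spread. By Lemma 4 and Theorem 1(c), it satisfies $(M_k)$. We show that $X$ does not.

Take $\nu$ large and $h=1/\Lambda_{\nu-2}$. Let $U$ be the sum of the waves of index at most $\nu-5$. Consider four independent events.

1. Wave $\nu$ has amplitude at least $a_\nu$. This has a fixed positive probability.
2. The later waves have total amplitude at most $a_\nu/10$. This has probability tending to $1$.
3. Each of the waves $\nu-4,\dots,\nu-1$ has amplitude at most $a_\nu/10$. This has probability $\asymp\prod_{i=1}^4(a_\nu/a_{\nu-i})^2\asymp2^{-40\nu}$.
4. Each of $|U(0)|$, $h|U'(0)|$ and $h^2\sup|U''|$ is at most $a_\nu/10$.

In the fourth event, the last constraint has probability tending to $1$, because
$$h^2\,\mathbb E\sup|U''|\lesssim h^2a_{\nu-5}\Lambda_{\nu-5}^2\asymp4^{-\nu}a_\nu.$$
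By Šidák's inequality [18], a symmetric slab and a symmetric convex set are nonnegatively correlated under a centred Gaussian measure. So the fourth event has probability $\gtrsim a_\nu^2/h$.

On the intersection of the four events, $X$ differs from wave $\nu$ by at most $\frac34a_\nu$ on $[0,h]$. It therefore has at least $ch\Lambda_\nu\asymp2^{4\nu}$ zeros in $(0,h)$. Split $[0,1]$ into $1/h$ such intervals. Since $a_\nu/h\asymp2^{-(k+4)\nu}$,
$$\mathbb EN_0([0,1])^k\ge h^{-1}\,\mathbb EN_0((0,h))^k\gtrsim(a_\nu/h)^2\,2^{-40\nu}\,2^{4k\nu}\asymp2^{(2k-48)\nu}.$$
For $k\ge25$ this tends to infinity with $\nu$. ∎
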